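\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\LE}{\textup{\#LE}}
\newcommand{\W}{\ensuremath{\mathsf{W}}}
\newcommand{\FPT}{\ensuremath{\mathsf{FPT}}}
\newcommand{\XNLP}{\ensuremath{\mathsf{XNLP}}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\spc}{\operatorname{sp}}
\newcommand{\ins}[1]{\textup{\textsf{#1}}}

\title{Counting Linear Extensions of Partial Orders of Bounded Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The linear extensions of a poset with $n$ elements and width $k$ can be counted by a dynamic program over its $\O(n^k)$ down-sets. It has been open whether this problem is fixed-parameter tractable in the width. We show that it is $\#\W[1]$-hard and \XNLP-hard under Turing reductions, even for posets of dimension two. Furthermore, we relate its exponent to that of model counting. If $2^{\theta t}$ is the optimal dependence of \#SAT on the pathwidth $t$, then the optimal exponent of $n$ for width $k$ lies between $\theta(k-6)$ and $\theta k+o(k)$. In particular, an $\O(n^{k-6-\varepsilon})$ algorithm for a single width $k\geq 8$ would give an exponential speed-up over exhaustive search for CNF-SAT with clauses of unbounded length. For general posets, even deciding whether the number of linear extensions is odd is $\W[1]$-hard in the width under randomized reductions.
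\end{abstract}

\section{Introduction}\label{sec:intro}

The number of linear extensions is one of the basic invariants of a partial order. It determines the volume of the order polytope~\cite{stanley}, and its logarithm is, up to a constant factor, the number of comparisons needed to finish sorting a partially sorted set~\cite{kahnsaks}. We refer to~\cite{chanpak} for a survey.

\begin{problem}Counting Linear Extensions (\LE)
\begin{description}
\item[Instance:] A partial order $\pi$ on a set of $n$ elements.
\item[Task:] Compute the number $e(\pi)$ of linear extensions of $\pi$.
\end{description}
\end{problem}

Brightwell and Winkler~\cite{bw} showed that \LE{} is $\#\mathsf{P}$-complete. A classical tractable case is that of bounded width (see~\cite{moehring}). A partial order of width $k$ splits into $k$ chains, and a down-set is determined by the number of elements that it takes from each chain. Hence, a dynamic program with $\O(n^k)$ states computes $e(\pi)$. The question is whether the exponent has to grow with $k$. Eiben, Ganian, Kangas, and Ordyniak~\cite{egko}, who gave the first parameterized hardness result for \LE{} in 2016, left the parameterization by width open. We settle this question here.

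Our starting point is the work of Beisegel, Ratajczak, and Scheffler~\cite{brs} on Hamiltonian paths that extend a given partial order. That problem is solved by essentially the same dynamic program, and they prove that it is $\W[1]$-hard in the width. Their idea is to use a chain as a \emph{pointer}: the number of its visited elements names a vertex of a clique instance. The pointers are set with the help of auxiliary chains in a selection phase, compared in a validation phase, and run to their ends in a cleanup phase. It is the graph that holds the pointers in place and performs the comparisons. An instance of \LE{} has no graph, and every down-set can be completed to a linear extension. We will see that cancellation modulo a prime can take over both tasks of the graph, at the price of one more chain.

\paragraph{Related Work}
The problem \LE{} stays $\#\mathsf{P}$-complete for height two and for dimension two, as shown by Dittmer and Pak~\cite{dp}. For $N$-free orders see~\cite{arenas}. The number $e(\pi)$ can be approximated in randomized polynomial time~\cite{kk}. Exact algorithms faster than $2^n$ were given by Kozma~\cite{kozma} for dimension two and recently by Oka~\cite{oka} for all partial orders. Eiben et al.~\cite{egko} showed that \LE{} is fixed-parameter tractable in the treewidth of the incomparability graph and $\W[1]$-hard under Turing reductions in the treewidth of the cover graph. The hardness also holds for the pathwidth of the cover graph (see~\cite{amarilli}). None of these results gives a lower bound in terms of the width.

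For scheduling with precedence constraints, hardness in the width goes back to Bodlaender and Fellows~\cite{bf} and was strengthened to \XNLP-completeness by Bodlaender et al.~\cite{bgns}. These reductions also store information in the progress along chains, and they control it through the number of machines.

Counting linear extensions modulo many primes and applying the Chinese Remainder Theorem is the method of~\cite{bw}. The construction closest to ours is that of Dittmer and Pak~\cite{dp}. They cut a linear extension into pieces by a chain of separators, and they use chains of $p^3-1$ elements to cancel pieces of the wrong size modulo $p$. Our Lemma~\ref{lem:clock} is a variant of this device. In their reduction, however, each wire of a circuit is represented by its own element of an antichain, so the width grows polynomially with the instance. The use of satisfiability on formulas of small pathwidth as a yardstick for dynamic programs follows Lampis~\cite{lampis}.

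The running time bound in~\cite{brs} assumes the Exponential Time Hypothesis, a refutation of which has recently been announced~\cite{eth}. None of our results uses that hypothesis. The assumptions that we mention, namely $\FPT\neq\W[1]$ and the hardness of CNF-SAT with unbounded clause length, are not known to be affected~\cite{aftereth}.

\paragraph{Our Contribution}
We show that \LE{} is $\#\W[1]$-hard when it is parameterized by the width (Theorem~\ref{thm:w1}). The reduction works modulo every prime, so it also applies to the parity of $e(\pi)$.

A second reduction produces partial orders of dimension two. It shows that \LE{} parameterized by the width is equivalent to counting the models of formulas of logarithmic pathwidth, and thus \XNLP-hard (Theorem~\ref{thm:equiv} and Corollary~\ref{cor:xnlp}). This remains true if the pathwidth of the cover graph is added to the parameter. Hence, the result strengthens both the hardness theorem of~\cite{egko} and the theorem of~\cite{dp} on dimension two.

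The second reduction loses only six chains. This allows us to determine the optimal exponent for width $k$ up to $o(k)$, without any hypothesis, in terms of the optimal exponent of \#SAT parameterized by pathwidth (Theorem~\ref{thm:exponent}). Unless CNF-SAT on $\nu$ variables can be solved in time $(2-\varepsilon)^\nu$ times a polynomial, the exponent lies between $k-6$ and $k+1$ for every $k\geq7$.

\section{Preliminaries}

We write $[a,b]$ for the set of integers from $a$ to $b$. Logarithms have base two.

\subsection{Partial Orders and Graphs}
A partial order $\pi$ on a finite set $X$ is given by an acyclic digraph whose reflexive and transitive closure is $\pi$. We write $x\preceq_\pi y$ for $(x,y)\in\pi$, and $x\prec_\pi y$ if also $x\neq y$. A \emph{down-set} is a subset of $X$ that contains with each element all smaller ones. For $Y\subseteq X$, we denote by $e(Y)$ the number of linear extensions of the restriction of $\pi$ to $Y$, where $e(\emptyset)=1$. We call $Y$ \emph{connected} if the comparability graph of this restriction is connected.

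The \emph{width} of $\pi$ is the maximum size of an antichain. By Dilworth's theorem~\cite{dilworth}, an order of width $k$ has a partition into $k$ chains, and bipartite matching finds one in polynomial time. We call $\pi$ \emph{two-dimensional} if it is the intersection of two linear orders.

\begin{theorem}[Dushnik and Miller~\cite{dm}]\label{thm:dm}
A partial order is two-dimensional if and only if its incomparable pairs can be oriented transitively.
\end{theorem}

The \emph{cover graph} of $\pi$ is its undirected Hasse diagram. It is a subgraph of the underlying graph of every digraph that generates $\pi$. A \emph{path decomposition} of a graph is a sequence of vertex sets, called \emph{bags}, such that every edge lies in a bag and every vertex lies in a non-empty interval of bags. The \emph{pathwidth} is the smallest possible size of a largest bag, minus one. Replacing edges by paths increases it by at most two. A path decomposition of a CNF formula is defined in the same way, with variables for vertices and clauses for edges. The \emph{length} of a formula $\varphi$ is its number of literal occurrences, and $\#\varphi$ is its number of satisfying assignments.

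Unless stated otherwise, hardness refers to parameterized Turing reductions. The class \XNLP{} consists of the problems that can be solved nondeterministically in time $f(k)n^{\O(1)}$ and simultaneously in space $f(k)\log n$. An \XNLP-hard problem is $\W[t]$-hard for all $t$~\cite{bgns}.

\subsection{Primes and Congruences}
We set $\binom ab=0$ unless $0\leq b\leq a$. All congruences are modulo a prime $p$.

\begin{lemma}\label{lem:lucas}
Let $q$ be a power of $p$ and let $a,b\geq0$ have the digits $a_\iota$ and $b_\iota$ in base $p$.
\begin{enumerate}[(a)]
\item $\binom ab\equiv\prod_\iota\binom{a_\iota}{b_\iota}$. In particular, $\binom ab\equiv\binom{a\bmod q}{b}$ if $b<q$, and $\binom qb\equiv0$ if $0<b<q$.
\item If $a,b<q$, then $\binom{q-1-a}{b}\equiv(-1)^b\binom{a+b}{b}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is Lucas' theorem. For (b), compare the coefficients of $z^b$ in the congruence $(1-z)^{q-1-a}\equiv(1-z^q)(1-z)^{-a-1}$ of power series.
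\end{proof}

By Chebyshev's estimates (see~\cite[Chapter~XXII]{hw}), the logarithm of the product of all primes up to $x$ is $\Theta(x)$. This implies the following.

\begin{lemma}\label{lem:primes}
There is an integer $c\geq2$ such that for every integer $x\geq2$ the product of the primes in $[x,cx]$ is larger than $2^x$.
\end{lemma}

\section{Linear Extensions Modulo a Prime}\label{sec:mod}

Throughout this section, we fix a prime $p$ and a power $q\geq p$ of $p$. We first show that, modulo $p$, one additional chain forces a linear extension to consume the other elements in batches of exactly $q$. A pointer that advances by $q$ keeps its position modulo $q$. Thus, it can be inspected many times without losing its value.

\subsection{The Clock}

A \emph{timed order} consists of a partial order $\pi$ on a set $X$, a set $[1,T]$ of \emph{slots}, and marks of the forms ``$x$ is \emph{released} at slot $s$'' and ``$x$ is \emph{due} at slot $s$''. We require two properties.
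\begin{enumerate}[(T1)]
\item For every $y\in X$, there are a released element $x$ and a due element $z$ with $x\preceq_\pi y\preceq_\pi z$.
\item If $x\preceq_\pi y$, where $x$ is released at $s$ and $y$ is due at $s'$, then $s\leq s'$.
\end{enumerate}
A \emph{placement} is a map $\tau:X\to[1,T]$ such that $\tau(x)\leq\tau(y)$ if $x\prec_\pi y$, $\tau(x)\geq s$ if $x$ is released at $s$, and $\tau(x)\leq s$ if $x$ is due at $s$. The sets $\tau^{-1}(s)$ are its \emph{batches}, and its \emph{weight} is $\prod_se(\tau^{-1}(s))$. A \emph{schedule} is a placement in which every non-empty batch is connected and has exactly $q$ elements.

Let $Q$ be the smallest power of $p$ that exceeds both $|X|$ and $q$, and let $\Delta=Q-q$. We obtain the \emph{clocked order} $\hat\pi$ from $\pi$ by adding a chain $c_0\prec c_1\prec\dots\prec c_{T\Delta}$, called the \emph{clock}, together with the relations
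\[
c_{(s-1)\Delta}\prec x\ \text{ if $x$ is released at $s$},\qquad x\prec c_{s\Delta}\ \text{ if $x$ is due at $s$}.
\]
By (T2), a directed path that leaves the clock can only return to it at a larger element. Hence, these relations generate a partial order.

\begin{lemma}\label{lem:clock}
If $q$ divides $|X|$ and $Z$ is the total weight of all schedules, then $e(\hat\pi)\equiv(-1)^{|X|/q}Z$.
\end{lemma}
\begin{proof}
By (T1), a linear extension of $\hat\pi$ puts every $x\in X$ between $c_{(s-1)\Delta}$ and $c_{s\Delta}$ for some slot $s$. This defines a placement. The linear extensions with a given placement are obtained by choosing, for each slot, a linear extension of its batch and a shuffle of it with the $\Delta-1$ inner clock elements of the slot. For a batch of size $a$, there are $\binom{a+\Delta-1}{a}$ shuffles. This is the coefficient of $z^a$ in
\[
(1-z)^{-\Delta}=\frac{(1-z)^q}{(1-z)^Q}\equiv\frac{1-z^q}{1-z^Q}.
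\]
As $a<Q$, this coefficient is congruent to $1$ for $a=0$, to $-1$ for $a=q$, and to $0$ otherwise. Thus, only placements with exactly $|X|/q$ non-empty batches, all of size $q$, contribute. If such a batch splits into two non-empty parts $Y$ and $Y'$ with no relation between them, then it has $\binom{q}{|Y|}e(Y)e(Y')\equiv0$ linear extensions. The remaining placements are the schedules.
\end{proof}

\subsection{Pointer Programs}

We describe both of our reductions in the same small language. A \emph{program} $\Pi$ works on $r$ \emph{tracks}, each of which holds a stack of \emph{pointers}. Every pointer $v$ has a non-empty \emph{range} $[L_v,M_v]\subseteq[0,q-1]$. At the beginning and at the end, each stack contains only its \emph{root}, a pointer with range $[q-1,q-1]$ that is never removed. The program is a non-empty sequence of instructions of four types.
\begin{itemize}
\item $\ins{open}$ pushes a new pointer $v$ onto a track. The previous top pointer $u$ is the \emph{parent} of $v$. The instruction specifies the range of $v$ and a number $\ell_v\in[0,q-1]$ with
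\begin{equation}\label{eq:fit}
\ell_v+M_v\leq q-1+L_u.
\end{equation}
\item $\ins{close}$ removes the top pointer of a track.
\item $\ins{weigh}(v,I,\lambda)$ names a top pointer $v$, an interval $I$, and a number $\lambda\in[1,p]$.
\item $\ins{forbid}(v,I,v',I')$ names the top pointers $v,v'$ of two different tracks and intervals $I,I'$.
\end{itemize}
We write $|\Pi|$ for the number of instructions. The \emph{space} $\spc(\Pi)$ is the largest number of non-root pointers that are on the stacks at the same time. The \emph{depth} of a pointer is the number of pointers below it on its stack.

An \emph{assignment} gives every pointer $v$ one value $A_v\in[L_v,M_v]$. Its weight is the product of the following factors. A pointer $v$ with parent $u$ contributes
\begin{equation}\label{eq:omega}
\omega_v=\binom{A_u}{A_v}\binom{\ell_v+M_v-A_u}{M_v-A_v}.
\end{equation}
An instruction $\ins{weigh}(v,I,\lambda)$ contributes $\lambda$ if $A_v\in I$, and an instruction $\ins{forbid}(v,I,v',I')$ contributes $0$ if $A_v\in I$ and $A_{v'}\in I'$. In all other cases they contribute $1$. The \emph{value} $\val(\Pi)$ is the total weight of all assignments. Note that $\omega_v=0$ unless
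\begin{equation}\label{eq:adm}
0\leq A_u-A_v\leq\ell_v.
\end{equation}

We now translate $\Pi$ into a timed order $\pi$. Each track becomes a chain, its \emph{spine}, and each non-root pointer $v$ gets a \emph{side chain} $S_v$ with $\ell_v$ elements. We process the instructions in order, and each of them gets its own slots after those of the previous ones. Between two instructions, the elements of a spine are numbered consecutively, possibly with negative indices, such that the last one is $x_{M_v}$, where $v$ is the top pointer of the track. Initially, the spine is empty and its next element will be $x_q$.

\begin{enumerate}[(P1)]
\item Opening $v$ with parent $u$ uses one slot $s$. We append $x_{M_u+1},\dots,x_{q+M_v}$ to the spine and create $S_v$ above the \emph{branch element} $x_q$. The element $x_{M_u+1}$ is released at $s$ and $x_{q+L_v}$ is due at $s$. Then we subtract $q$ from the indices of the spine.

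\item Closing $v$ with parent $u$ uses one slot $s$. We append $x_{M_v+1},\dots,x_{q-\ell_v+M_u}$ and put $S_v$ below the \emph{join element} $x_{M_v+1}$. The join element is released at $s$ and $x_{q-\ell_v+L_u}$ is due at $s$. By~\eqref{eq:fit}, the latter is one of the new elements. Then we subtract $q-\ell_v$ from the indices.

\item The other instructions are made of \emph{rotations}. A rotation of a top pointer $v$ is given by a partition of its range into non-empty intervals $R_1<\dots<R_\kappa$ and by non-empty intervals of slots $J_1<\dots<J_\kappa$. We append $x_{M_v+1},\dots,x_{q+M_v}$. The element $x_{M_v+1}$ is released at $\min J_1$ and $x_{q+L_v}$ is due at $\max J_\kappa$. For each $j\in[2,\kappa]$ and $a_j=\min R_j$, the old element $x_{a_j}$ is due at $\max J_{j-1}$ and the new element $x_{q+a_j}$ is released at $\min J_j$. Then we subtract $q$ from the indices.

\item The instruction $\ins{weigh}(v,I,\lambda)$ uses $\lambda+2$ slots, which we number from $1$. It rotates $v$. The parts of the range below $I$, in $I$, and above $I$ get the slots $\{1\}$, $[2,\lambda+1]$, and $\{\lambda+2\}$, respectively. Empty parts are omitted.

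\item The instruction $\ins{forbid}(v,I,v',I')$ uses five slots and rotates both $v$ and $v'$, with parts defined as in (P4). The parts for $v$ get the slots $\{1\},\{3\},\{4\}$, and the parts for $v'$ get the slots $\{2\},\{3\},\{5\}$.
\end{enumerate}

No instruction puts a new element below an old one. Hence, the elements created up to any instruction form a down-set. The first element of a non-empty spine is released, and the last one is due because $L_v=M_v$ for a root $v$. This gives (T1). For (T2), consider a due mark on an element $y$. Releases from earlier instructions have earlier slots, and releases from later instructions do not concern elements $x\preceq_\pi y$. Among the releases of the same instruction, only the one on the first new spine element can concern such an $x$. In that case $y$ is new, and its due slot is not earlier than this release.

The rules (P1) and (P2) together create $2q$ elements for each pointer, and a rotation creates $q$ elements. Thus, $q$ divides the size of the ground set $X$.

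\begin{lemma}\label{lem:program}
The total weight of all schedules of $\pi$ is $\val(\Pi)$. Hence, $e(\hat\pi)\equiv(-1)^{|X|/q}\val(\Pi)$.
\end{lemma}
\begin{proof}
We determine all ways to fill the slots, instruction by instruction. After each slot $s$, the placed elements must form a down-set that contains all elements due by $s$ and no element released after $s$. We will see that opening $v$ amounts to choosing a value $A_v$ in its range subject to~\eqref{eq:adm}, and that between two instructions exactly the following elements are placed:
\begin{enumerate}[(i)]
\item on each spine, the elements of index at most $A_v$, where $v$ is the top pointer,
\item the first $A_u-A_v$ elements of $S_v$, for every pointer $v$ on a stack with parent $u$,
\item all elements of the side chains of closed pointers.
\end{enumerate}
This holds at the beginning. Assume that it holds before some instruction. Elements created by later instructions cannot be placed in its slots, since each of them is equal to or above an element with a later release. Call the other unplaced elements \emph{available}.

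Consider a pointer on a stack that is neither opened nor closed by the instruction. Its branch element is placed and its join element is created later. Thus, the available part of its side chain is incomparable to all other available elements, and it has fewer than $q$ elements. The same is true for the available part of a spine that is not extended by the instruction. As non-empty batches are connected and have size $q$, none of these elements is placed now. Moreover, no batch meets two tracks. We use the indices before the subtraction and distinguish three cases.

\emph{Opening $v$ with parent $u$.} The only batch contains the due element $x_{q+L_v}$ and, hence, the $q-A_u$ elements $x_{A_u+1},\dots,x_q$. Its other $A_u$ elements consist of some number $A_v$ of further spine elements and the first $A_u-A_v$ elements of $S_v$. The possible numbers $A_v$ are exactly those in $[L_v,M_v]$ that satisfy~\eqref{eq:adm}. Each of these batches is connected and has $\binom{A_u}{A_v}$ linear extensions.

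\emph{Closing $v$ with parent $u$.} The only batch contains the due element and, hence, the join element. So it contains the remaining $\ell_v-A_u+A_v$ elements of $S_v$. As its size is $q$, its last spine element is $x_{q-\ell_v+A_u}$. Since $L_u\leq A_u\leq M_u$, this element exists and the due element is indeed included. The batch is connected. Its linear extensions correspond to the shuffles of the rest of $S_v$ with $x_{A_v+1},\dots,x_{M_v}$, and there are $\binom{\ell_v+M_v-A_u}{M_v-A_v}$ of these.

\emph{Rotating $v$.} Fewer than $2q$ elements of the spine are available, and one of them is the due element $x_{q+L_v}$. Hence, this track has exactly one batch, the chain $x_{A_v+1},\dots,x_{A_v+q}$. It contains $x_{M_v+1}$ and $x_{q+L_v}$. If $a_j>A_v$, then it contains $x_{a_j}$ but not $x_{q+a_j}$. If $a_j\leq A_v$, then it contains $x_{q+a_j}$, and $x_{a_j}$ has been placed before. Therefore, its possible slots are exactly those of the interval $J_j$ with $A_v\in R_j$.

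In all cases, (i)--(iii) hold again after the subtraction. An instruction $\ins{weigh}(v,I,\lambda)$ can be carried out in $\lambda$ ways if $A_v\in I$ and in one way otherwise. In an instruction $\ins{forbid}(v,I,v',I')$, each of the two batches has one possible slot, and these slots must differ. They coincide exactly if $A_v\in I$ and $A_{v'}\in I'$. After the last instruction, all elements are placed. Thus, the schedules that belong to an assignment satisfying~\eqref{eq:adm} have as total weight the weight of that assignment, and all other assignments have weight zero. The congruence follows from Lemma~\ref{lem:clock}.
\end{proof}

Next, we collect the structural properties of the clocked order.

\begin{lemma}\label{lem:structure}
Let $\Pi$ be a program with $r$ tracks.
\begin{enumerate}[(a)]
\item The order $\hat\pi$ has $n=\O(p^2q|\Pi|^2)$ elements. It is generated by a digraph with $\O(n)$ arcs that can be constructed in time $n\log^{\O(1)}n$.
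\item The width of $\hat\pi$ is at most $\spc(\Pi)+r+1$.
\item If $r=2$, then $\hat\pi$ is two-dimensional.
\item The cover graph of $\hat\pi$ has pathwidth at most $\spc(\Pi)+\O(r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) An instruction creates at most $3q$ elements, at most $p+3$ slots, and $\O(1)$ marks. As $Q\leq p|X|$, the clock has $\O(p^2q|\Pi|^2)$ elements. The rules list the arcs explicitly.

(b) If $v$ is closed at slot $s$ and $w$ is opened at a later slot, then $S_v$ is below $c_{s\Delta}$ and $S_w$ is above it. Hence, the pointers whose side chains meet a given antichain have pairwise intersecting lifetimes. As lifetimes are intervals, these pointers are all on the stacks at the same time. The antichain contains at most one element from each of their side chains, from each spine, and from the clock.

(c) We arrange the elements in columns. From left to right, these are the side chains of the first track by increasing depth, the first spine, the clock, the second spine, and the side chains of the second track by decreasing depth. Side chains of the same track and depth share a column. By the argument in (b), every column is a chain. We orient all incomparable pairs from left to right and show that this orientation is transitive.

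Let $x,y,z$ lie in three columns from left to right, where $y$ is incomparable to both $x$ and $z$. Assume that $x$ and $z$ are comparable. Then the generating digraph has a directed path $P$ with ends $x$ and $z$. No element of $P$ is comparable to $y$, as otherwise one of the ends would be. If $y$ lies on a spine or on the clock, then its column separates the columns to its left from those to its right in the digraph. So $P$ meets this column, a contradiction. By symmetry, we may now assume that $y\in S_v$ for a pointer $v$ of the first track. Then $x\in S_u$ for a pointer $u$ of smaller depth on this track. Since $x$ and $y$ are incomparable, the lifetimes of $u$ and $v$ intersect. Hence, $u$ is opened before and closed after $v$. As $z\notin S_u$, the path $P$ contains the branch element or the join element of $u$. The former is below $y$ and the latter is above $y$, again a contradiction. Now Theorem~\ref{thm:dm} applies.

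(d) Call an element \emph{special} if it is a marked element, a branch or join element, a clock element adjacent to a marked element, or a clock element at which the slots of an instruction begin or end. The underlying graph of the digraph is a subdivision of a multigraph $H$ on the special elements, in which each non-empty side chain is one edge. A \emph{segment} is the part of a spine that is created by one instruction. Only this instruction and the next one on the same track put marks on it. So every segment has at least one and at most $\O(1)$ special elements. For each instruction, we form a bag from the $\O(1)$ special clock elements in or at the boundary of its slots, the special elements of the two latest segments of every spine, and the branch elements of the pointers that are on the stacks directly before or after it. This is a path decomposition of $H$ with bags of size $\spc(\Pi)+\O(r)$.
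\end{proof}

\subsection{Two Types of Pointers}

The factor $\omega_v$ couples a pointer to its parent. We only use two choices of the parameters. Let $v$ have the parent $u$. We call $v$ \emph{free} if $\ell_v=q-1$ and $M_v\leq L_u$. For a power $\rho\leq q$ of $p$, we call $v$ a \emph{remainder pointer modulo $\rho$} if $\ell_v=q-\rho$ and its range is $[0,\rho-1]$. Both types satisfy~\eqref{eq:fit}. For the first type, $\omega_v$ splits into a function of $A_u$ and a function of $A_v$. For the second type, the parent determines the value.

\begin{lemma}\label{lem:types}
Let $v$ be a pointer with parent $u$.
\begin{enumerate}[(a)]
\item If $v$ is free, then $\omega_v\equiv\binom{A_u}{M_v}\cdot(-1)^{M_v-A_v}\binom{M_v}{A_v}$.
\item If $v$ is a remainder pointer modulo $\rho$, then $\omega_v\equiv1$ if $A_v=A_u\bmod\rho$, and $\omega_v\equiv0$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
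(a) We have $A_v\leq M_v\leq A_u$. Lemma~\ref{lem:lucas}(b) with $a=A_u-M_v$ and $b=M_v-A_v$ gives
\[
\omega_v\equiv(-1)^{M_v-A_v}\binom{A_u}{A_v}\binom{A_u-A_v}{M_v-A_v}=(-1)^{M_v-A_v}\binom{A_u}{M_v}\binom{M_v}{A_v}.
\]

(b) Let $a=A_u\bmod\rho$. By Lemma~\ref{lem:lucas}(a),
\[
\omega_v=\binom{A_u}{A_v}\binom{q-1-A_u}{\rho-1-A_v}\equiv\binom{a}{A_v}\binom{\rho-1-a}{\rho-1-A_v}.
\]
The first factor on the right vanishes for $A_v>a$, the second one vanishes for $A_v<a$, and both are $1$ for $A_v=a$.
\end{proof}

\section{\#W[1]-hardness of \#LE}\label{sec:w1}

We can now carry out the three phases of~\cite{brs} without a graph. We reduce from the following problem.

\begin{problem}Counting Multicolored Cliques
\begin{description}
\item[Instance:] A graph $G$ on $n\geq2$ vertices, a partition of $V(G)$ into color classes $V_1,\dots,V_k$.
\item[Task:] Count the cliques that have exactly one vertex in every class.
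\end{description}
\end{problem}

Flum and Grohe~\cite{fg} proved that counting cliques of size $k$ is $\#\W[1]$-hard. The multicolored version inherits this, as taking $k$ copies of the vertex set multiplies the count by $k!$.

\begin{lemma}\label{lem:clique}
Given such an instance and a prime $p$, one can compute in time polynomial in $n$, $k$, and $p$ a sign and a partial order $\hat\pi$ of width at most $2k+1$ such that $\pm e(\hat\pi)$ is congruent to the number of multicolored cliques.
\end{lemma}
\begin{proof}
Let $q$ be the smallest power of $p$ with $q\geq n$, and identify each $V_i$ with $[0,|V_i|-1]$. Our program has $k$ tracks.

In the \emph{selection phase}, we open a free pointer $v_i$ with range $[0,q-1]$ on each track $i$. Its parent is a root, so Lemmas~\ref{lem:types}(a) and~\ref{lem:lucas}(b) give
\[
\omega_{v_i}\equiv(-1)^{q-1-A_{v_i}}\binom{q-1}{A_{v_i}}\equiv(-1)^{q-1}\equiv1.
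\]
The instruction $\ins{weigh}(v_i,[|V_i|,q-1],p)$ cancels the values that are not vertices. In the \emph{validation phase}, we execute $\ins{forbid}(v_i,\{a\},v_j,\{a'\})$ for all $i<j$ and all non-adjacent $a\in V_i$ and $a'\in V_j$. In the \emph{cleanup phase}, we close all $v_i$.

Modulo $p$, an assignment has weight $1$ if it describes a multicolored clique and weight $0$ otherwise. The program has space $k$ and $\O(n^2+k)$ instructions, and $q<pn$. The claim follows from Lemmas~\ref{lem:program} and~\ref{lem:structure}.
\end{proof}

There are at most $n^k$ multicolored cliques. By Lemma~\ref{lem:primes} and the Chinese Remainder Theorem, their number can be computed from its residues modulo primes of size $\O(k\log n)$. This answers the question about the width.

\begin{theorem}\label{thm:w1}
The problem \LE{} is $\#\W[1]$-hard for the parameter width. In particular, unless $\FPT=\W[1]$, it cannot be solved in time $f(k)n^{\O(1)}$ on orders of width $k$ for any computable $f$.
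\end{theorem}

Lemma~\ref{lem:clique} puts no lower bound on $p$. Thus, we can combine it with random vertex deletion, a technique used for parity problems in~\cite{bdh}.

\begin{corollary}\label{cor:parity}
For every fixed prime $p$, deciding whether $p$ divides $e(\pi)$ is $\W[1]$-hard for the parameter width under randomized Turing reductions with one-sided error.
\end{corollary}
\begin{proof}
Delete every vertex of $G$ independently with probability $1/2$. Assume that $G$ has a multicolored clique $C$, and fix the choices outside of $C$. The number of surviving multicolored cliques is then a multilinear polynomial in the $k$ indicator variables of $C$, and the product of all $k$ variables has coefficient $1$. So this polynomial is non-zero modulo $p$ at some point of $\{0,1\}^k$. Hence, with probability at least $2^{-k}$, the count is not divisible by $p$. If $G$ has no multicolored clique, then the count is always zero. We repeat the experiment $2^k$ times and apply Lemma~\ref{lem:clique}.
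\end{proof}

\section{Two-Dimensional Partial Orders}\label{sec:two}

The reduction above uses many tracks, it spends two chains on each pointer, and it has an instruction for every forbidden pair of values. Here, we remove all three drawbacks. We nest the pointers on two tracks, so that each of them costs one chain, and we access their values digit by digit, so that the program can be much shorter than their ranges.

\subsection{From Formulas to Partial Orders}

Let $\varphi$ be a CNF formula of length $N\geq2$, given with a path decomposition whose bags have size at most $t\leq N$. We assume that no clause is empty and that every variable occurs. We fix positive integers $K,h,b$ and a prime $p$ with
\begin{equation}\label{eq:param}
B:=2^b\geq N,\qquad Khb\geq t,\qquad h\leq N,\qquad p\geq KB.
\end{equation}

We first write the satisfying assignments as tables. Choose for every clause a bag that contains it, and sort the clauses $C_1,\dots,C_m$ by these bags. A variable is \emph{alive in row $j$} if it occurs in clauses $C_{j'}$ and $C_{j''}$ with $j'\leq j\leq j''$. Such a variable lies in the bag of $C_j$, so at most $t$ variables are alive in a row. By greedy coloring of intervals, we give each variable a \emph{position} in $[1,Khb]$ such that variables alive in a common row have different positions.

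We split the positions into $K$ \emph{blocks}, each consisting of $h$ groups of $b$ positions. A \emph{table} has a \emph{cell} $(j,i)$ for every row $j\in[1,m+1]$ and every block $i\in[1,K]$. A cell contains $g:=h+2$ \emph{symbols} from $[0,B-1]$. The first $h$ of them store the bits of row $j$ in the positions of block $i$. The other two are called $\mathrm{in}(j,i)$ and $\mathrm{out}(j,i)$. We number the literals of each clause starting from $0$. A table is \emph{valid} if it satisfies the following conditions.
\begin{enumerate}[(C1)]
\item In each row, all positions without an alive variable hold $0$. Furthermore, $\mathrm{in}(1,i)=\mathrm{out}(m+1,i)=0$ and $\mathrm{in}(j+1,i)<|C_j|$ for all $i$ and all $j\in[1,m]$.
\item If a variable is alive in rows $j$ and $j+1$, then these rows agree in its position.
\item For each $j\in[1,m]$, the $2K$ symbols $\mathrm{out}(j,i)$ and $\mathrm{in}(j+1,i)$ with $i\in[1,K]$ are all equal.
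\item Let the variable of literal number $a$ of $C_j$ have its position in block $i$. Then row $j$ makes this literal true if $\mathrm{in}(j+1,i)=a$, and false if $\mathrm{in}(j+1,i)>a$.
\end{enumerate}

\begin{lemma}\label{lem:tables}
The number of valid tables is $\#\varphi$.
\end{lemma}
\begin{proof}
The choices of the bits that obey (C1) and (C2) correspond bijectively to the truth assignments. The other conditions say that the common value in (C3) is the number of the first true literal of $C_j$. As $|C_j|\leq B$, there is exactly one such value if $C_j$ is satisfied, and none otherwise.
\end{proof}

We construct a program $\Pi$ with two tracks and $q=p^g$. It uses two macros. For $\iota\in[0,g-1]$ and $a\in[0,p-1]$, let $I_{\iota,a}=[ap^\iota,(a+1)p^\iota-1]$. The digit number $\iota$ of an integer $A$ in base $p$ is $a$ if and only if $A\bmod p^{\iota+1}$ lies in $I_{\iota,a}$.

\begin{itemize}
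\item A \emph{digit weight} is given by a top pointer $v$, an index $\iota$, and a function $f:[0,p-1]\to\mathbb{F}_p$. We open a remainder pointer $w$ modulo $p^{\iota+1}$ on top of $v$. For each $a$, we execute $\ins{weigh}(w,I_{\iota,a},\lambda_a)$, where $\lambda_a\in[1,p]$ represents $f(a)$. Then we close $w$.
\item A \emph{digit test} is given by the two top pointers $v,v'$, indices $\iota,\iota'$, and a set of forbidden pairs of digits. We open remainder pointers $w$ modulo $p^{\iota+1}$ on top of $v$ and $w'$ modulo $p^{\iota'+1}$ on top of $v'$. For each forbidden pair $(a,a')$, we execute $\ins{forbid}(w,I_{\iota,a},w',I_{\iota',a'})$. Then we close $w$ and $w'$.
\end{itemize}
By Lemma~\ref{lem:types}(b), only one value of each remainder pointer contributes to $\val(\Pi)$ modulo $p$. After summing over these pointers, a digit weight contributes the factor $f(a)$, where $a$ is digit $\iota$ of $A_v$. A digit test contributes $0$ if the two digits form a forbidden pair, and $1$ otherwise.

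Each cell is represented by one pointer. Odd rows use the first track and even rows use the second track. Row $j$ has the pointers $v_{j,1},\dots,v_{j,K}$, where $v_{j,d}$ has depth $d$. It represents the cell $(j,d)$ if $j$ is odd, and the cell $(j,K+1-d)$ if $j$ is even. Let
\[
E=1+p+\dots+p^{g-1}\qquad\text{and}\qquad\mu_d=(K-d+1)B-1\quad\text{for }d\in[1,K+1].
\]
The pointer $v_{j,d}$ has the range $[(\mu_{d+1}+1)E,\ \mu_dE]$ and a side chain of $q-1$ elements. Since $\mu_1\leq p-1$ and the ranges decrease with the depth, it is free. We call the $B$ digits in $[\mu_{d+1}+1,\mu_d]$ \emph{legal} for depth $d$, and a legal digit $a$ encodes the symbol $a-\mu_{d+1}-1$. Every number with $g$ legal digits lies in the range. So these numbers correspond bijectively to the possible contents of the cell.

For a legal digit $a$, we define
\[
F_d(a)=(-1)^{\mu_d-a}\binom{\mu_d}{a}\binom{a}{\mu_{d+1}},
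\]
where the last factor is omitted for $d=K$. As $\mu_{d+1}<a\leq\mu_d<p$, this number is invertible modulo $p$. To \emph{select} $v_{j,d}$ means to open it and to apply a digit weight to each of its $g$ digits. The function is $f(a)=F_d(a)^{-1}$ if $a$ is legal and the encoded symbol obeys (C1), and $f(a)=0$ otherwise. This is well-defined because (C1) restricts each symbol separately.

The program $\Pi$ is as follows.
\begin{enumerate}
\item Select $v_{1,1},\dots,v_{1,K}$.
\item For $j=1,\dots,m$ and, within each $j$, for $d=1,\dots,K$:
\begin{enumerate}[(a)]
\item Select $v_{j+1,d}$. The top pointers are now $v_{j,K+1-d}$ and $v_{j+1,d}$. They represent cells $(j,i)$ and $(j+1,i)$ of the same block $i$.
\item Enforce $\mathrm{out}(j,i)=\mathrm{in}(j+1,i)$, as well as (C2) and (C4) for $j$ and block $i$, by digit tests.
\item Close $v_{j,K+1-d}$.
\item If $d<K$, enforce by a digit test that the symbol $\mathrm{out}$ of $v_{j,K-d}$ equals the symbol $\mathrm{in}$ of $v_{j+1,d}$.
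\end{enumerate}
\item Close $v_{m+1,K},\dots,v_{m+1,1}$.
\end{enumerate}
Every condition in Step~2(b) relates one symbol of $(j,i)$ to one symbol of $(j+1,i)$. Hence, $g^2$ digit tests suffice for this step.

\begin{lemma}\label{lem:value}
It holds that $\val(\Pi)\equiv(-1)^{(m+1)\mu_1E}\,\#\varphi$.
\end{lemma}
\begin{proof}
We sum over the remainder pointers as described above. An assignment of the cell pointers with an illegal digit has weight zero modulo $p$. The other assignments correspond bijectively to the tables. For fixed $j$, the equality tests link the consecutive members of the sequence
\[
v_{j,K},\ v_{j+1,1},\ v_{j,K-1},\ v_{j+1,2},\ \dots,\ v_{j,1},\ v_{j+1,K}.
\]
Together they are equivalent to (C3). Thus, the digit weights and digit tests cancel exactly the tables that are not valid.

Consider a valid table, and apply Lemma~\ref{lem:types}(a) to all cell pointers. Let $A$ be the value of $v_{j,d}$, with digits $a_0,\dots,a_{g-1}$. The factors that depend on $A$ come from $v_{j,d}$ itself and, if $d<K$, from $v_{j,d+1}$. By Lemma~\ref{lem:lucas}(a) and $(-1)^{p^\iota}\equiv-1$, their product is
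\[
(-1)^{\mu_dE-A}\binom{\mu_dE}{A}\binom{A}{\mu_{d+1}E}\equiv\prod_{\iota=0}^{g-1}F_d(a_\iota),
\]
where again the last binomial coefficient is omitted for $d=K$. The digit weights of $v_{j,d}$ contribute the inverse of this product. What remains is one factor $\binom{q-1}{\mu_1E}\equiv(-1)^{\mu_1E}$ for each of the $m+1$ pointers of depth one. The claim follows from Lemma~\ref{lem:tables}.
\end{proof}

\begin{theorem}\label{thm:reduction}
Let $\varphi$, its path decomposition, and $K,h,b,p$ satisfy~\eqref{eq:param}. In time $p^{h+\O(1)}$, one can compute a sign and a two-dimensional partial order $\hat\pi$ with $\#\varphi\equiv\pm e(\hat\pi)\pmod p$. This order has width at most $K+6$, and its cover graph has pathwidth at most $K+\O(1)$. All hidden constants are absolute.
\end{theorem}
\begin{proof}
At most $K+1$ cell pointers and two remainder pointers are on the stacks at the same time, so $\spc(\Pi)\leq K+3$. As $m,K,h\leq p$, we have $|\Pi|=\O(mKg^2p^2)=\O(p^6)$. Furthermore, $q=p^{h+2}$ and $\log q=\O(p^2)$. Now we apply Lemmas~\ref{lem:program} and~\ref{lem:value}, and Lemma~\ref{lem:structure} with $r=2$.
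\end{proof}

\subsection{XNLP-hardness}

Theorem~\ref{thm:reduction} has a converse, which writes the dynamic program as a formula.

\begin{lemma}\label{lem:converse}
Given a partial order $\pi$ of width $k$ on $n\geq2$ elements, one can compute in time $n^{\O(1)}$ a CNF formula $\varphi$ with $\#\varphi=e(\pi)$ and a path decomposition of $\varphi$ with bags of size at most $(k+2)\lceil\log(n+1)\rceil$. The exponent of the running time does not depend on $k$.
\end{lemma}
\begin{proof}
Let $D_1,\dots,D_k$ be a partition into chains. We use numbers $s_j$ for $j\in[1,n]$ and $y_{j,i}$ for $j\in[0,n]$ and $i\in[1,k]$, each written with $\lceil\log(n+1)\rceil$ Boolean variables. We require $s_j\in[1,k]$, $y_{0,i}=0$, and $y_{j,i}\leq|D_i|$. The difference $y_{j,i}-y_{j-1,i}$ must be $1$ if $s_j=i$, and $0$ otherwise. Finally, every element of $D_{i'}$ that is below one of the first $y_{j,i}$ elements of $D_i$ must be among the first $y_{j,i'}$ elements of $D_{i'}$. The solutions correspond bijectively to the linear extensions, where $s_j$ names the chain of the $j$-th element.

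Each requirement involves at most three numbers. We express it by one clause for each of the $\O(n^3)$ bit patterns that violate it. For the pairs $(j,i)\in[1,n]\times[1,k]$ in lexicographic order, we take the bag that consists of the bits of $s_j,\ y_{j,1},\dots,y_{j,i},\ y_{j-1,i},\dots,y_{j-1,k}$. These bags form a path decomposition.
\end{proof}

The two reductions identify the parameterized complexity of \LE{} with that of the following problem.

\begin{problem}Log-Pathwidth \#SAT
\begin{description}
\item[Instance:] A CNF formula $\varphi$ of length $N\geq2$, a parameter $K$, a path decomposition of $\varphi$ with bags of size at most $K\lceil\log N\rceil$.
\item[Task:] Compute $\#\varphi$.
\end{description}
\end{problem}

\begin{theorem}\label{thm:equiv}
The following problems are equivalent under parameterized Turing reductions:
\begin{enumerate}[(i)]
\item Log-Pathwidth \#SAT,
\item \LE{} on two-dimensional partial orders, parameterized by the sum of the width and the pathwidth of the cover graph,
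\item \LE{} parameterized by the width.
\end{enumerate}
\end{theorem}
\begin{proof}
To reduce (i) to (ii), we apply Theorem~\ref{thm:reduction} with $b=\lceil\log N\rceil$ and $h=1$ to all primes in $[KB,cKB]$. This takes time polynomial in $K$ and the input size. By Lemma~\ref{lem:primes}, the product of these primes exceeds $2^N\geq\#\varphi$, so the residues determine $\#\varphi$. The reduction from (ii) to (iii) is the identity. Lemma~\ref{lem:converse} reduces (iii) to (i) with $K=k+2$, as its formula has length at least $n+1$.
\end{proof}

\begin{corollary}\label{cor:xnlp}
On two-dimensional partial orders, \LE{} is $\#\W[1]$-hard and \XNLP-hard, even if it is parameterized by the sum of the width and the pathwidth of the cover graph.
\end{corollary}
\begin{proof}
List Coloring, parameterized by the width $w$ of a given path decomposition, is \XNLP-complete~\cite{bgns}. For an instance of size $n$, we write the color of each vertex with $\lceil\log n\rceil$ bits. We add one clause for each bit pattern outside the list of a vertex, and one clause for each edge and each color. After repeating clauses such that $N\geq n$, this is an instance of Log-Pathwidth \#SAT with $K=w+1$. In the same way, Counting Multicolored Cliques gives an instance with a single bag and $K=k$, whose models correspond bijectively to the cliques.
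\end{proof}

\subsection{The Exponent for Fixed Width}

Let $\alpha(k)$ be the infimum of all $a\geq1$ such that \LE{} can be solved in time $\O(n^a)$ on partial orders of width at most $k$. Here, $n$ counts both the vertices and the arcs of the input digraph. Note that a Hasse diagram of width $k$ has at most $k$ arcs per vertex. We define $\alpha_2(k)$ in the same way for two-dimensional orders.

Let $\theta$ be the infimum of all $\eta\geq0$ such that $\#\varphi$ can be computed in time $2^{\eta t}N^{\O(1)}$ for CNF formulas of length $N$ that are given with a path decomposition with bags of size at most $t$. The usual dynamic program shows that $\theta\leq1$.

\begin{theorem}\label{thm:exponent}
For every $k\geq7$, it holds that $\theta(k-6)\leq\alpha_2(k)\leq\alpha(k)$. Furthermore,
\[
\lim_{k\to\infty}\frac{\alpha_2(k)}{k}=\lim_{k\to\infty}\frac{\alpha(k)}{k}=\theta.
\]
\end{theorem}
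\begin{proof}
Fix $k\geq7$, an $\O(n^a)$ algorithm with $a\geq1$ for two-dimensional orders of width at most $k$, and $\delta\in(0,1)$. Let $K=k-6$, and let $c$ be the constant of Lemma~\ref{lem:primes}. Given a formula, we choose the smallest $b$ with $B=2^b\geq\max\{N,(cK)^{1/\delta}\}$, and we set $h=\lceil t/(Kb)\rceil$. Then $B=\O(N)$ and $B^h\leq2^{t/K}B$. Every prime $p\in[KB,cKB]$ satisfies~\eqref{eq:param} as well as $p\leq B^{1+\delta}$. Hence, the running time and the output size in Theorem~\ref{thm:reduction} are at most
\[
p^{h+\O(1)}\leq2^{(1+\delta)t/K}N^{\O(1)}.
\]
We run the algorithm on the orders for these $\O(N)$ primes and recover $\#\varphi$ by the Chinese Remainder Theorem. In total, this takes time $2^{a(1+\delta)t/K}N^{\O(1)}$. Thus, $\theta K\leq a(1+\delta)$. As $\delta$ was arbitrary, $\theta(k-6)\leq\alpha_2(k)$. The inequality $\alpha_2(k)\leq\alpha(k)$ is trivial.

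Now let $\eta>\theta$. Since $2^{\lceil\log(n+1)\rceil}\leq2n$, Lemma~\ref{lem:converse} gives an algorithm for \LE{} with running time $\O((2n)^{\eta(k+2)}n^{c_\eta})$, where $c_\eta$ depends only on $\eta$. Hence, $\limsup_k\alpha(k)/k\leq\eta$. Together with the lower bound, this yields both limits.
\end{proof}

The \emph{Weak SETH for unrestricted CNF-SAT} (see~\cite{aftereth}) states that there is no $\varepsilon>0$ for which satisfiability of CNF formulas with $\nu$ variables and length $N$ can be decided in time $(2-\varepsilon)^\nu N^{\O(1)}$. It implies $\theta=1$, since we can put all variables into one bag. On the other hand, for fixed $k\geq7$ the dynamic program over the down-sets performs $\O(n^k)$ additions of numbers with $\O(n)$ bits.

\begin{corollary}
Assuming the Weak SETH for unrestricted CNF-SAT, or merely $\theta=1$, it holds that $k-6\leq\alpha_2(k)\leq\alpha(k)\leq k+1$ for every $k\geq7$. Assuming only $\theta>0$, no algorithm solves \LE{} on two-dimensional orders of width $k$ in time $f(k)n^{o(k)}$, for any function $f$.
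\end{corollary}

\section{Further Research}

Our bounds say nothing about very small widths, and it would be interesting to know the exact exponents for widths three and four. The reduction of Section~\ref{sec:two} needs primes that grow with the instance. For a fixed prime, we only have Corollary~\ref{cor:parity}, which leaves open whether the parity of $e(\pi)$ can be computed with an asymptotically smaller exponent than $e(\pi)$ itself. Finally, the clock is a very long chain. Therefore, our construction does not apply to parameters that bound the height, such as the treewidth of the comparability graph or the treedepth of the cover graph.

\end{document}
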